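\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Norm}[1]{\left\|#1\right\|}

\title{Chemotaxis models with signal-dependent sensitivity and a logistic-type source: the critical exponent for blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical damping exponent of the chemotaxis model
\begin{equation}\tag{CM}
\begin{dcases}
u_t=\Delta u-\chi_0\nabla\cdot\Big(\frac{u^m}{(1+v)^\beta}\nabla v\Big)+u-u^{1+\alpha},&x\in\Omega\subset\mathbb R^N,\\
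0=\Delta v-v+u,&x\in\Omega,
\end{dcases}
\end{equation}
under Neumann boundary conditions. Put $\rho=m$ if $m\ge1$, $\rho=\frac{m-\beta}{1-\beta}$ if $\beta<m<1$, and $\rho=0$ otherwise. If $\alpha>\rho$ or $\rho<2/N$, all solutions are global and bounded. If $\alpha<\rho$ and $N\ge2+2/\rho$, with $\beta<1$ when $m=1$, then in every ball and for every $\chi_0>0$ some solution blows up in finite time.

For $m>1$ the threshold therefore does not depend on $\beta$: no amount of signal desensitization prevents collapse. The same holds without the logistic source. For $m<1$ the threshold decreases with $\beta$ and reaches zero at $\beta=m$. In this range we also show that solutions can lose positivity in finite time. The blow-up proof combines a relaxation estimate with a shooting argument, and does not need radially decreasing solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

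Let $\Omega\subset\mathbb R^N$ be a bounded, connected, smooth domain. We study
\begin{equation}\label{E:main}
\begin{dcases}
u_t=\Delta u-\nabla\cdot\big(u^m\chi(v)\nabla v\big)+\sigma(u-u^{1+\alpha}),&x\in\Omega,\\
0=\Delta v-v+u,&x\in\Omega,\\
\partial_nu=\partial_nv=0,&x\in\partial\Omega,
\end{dcases}
\qquad \chi(v)=\frac{\chi_0}{(1+v)^\beta},
\end{equation}
where $m,\alpha,\chi_0>0$, $\beta\ge0$ and $\sigma\in\{0,1\}$. Cells of density $u$ move towards a signal $v$ which they produce, and $\beta$ measures how strongly a large signal desensitizes them. We call $\sigma=1$ the \emph{logistic model} and $\sigma=0$ the \emph{minimal model}. These are the two canonical models of Chen, Ruau and Shen \cite{II}, with linear signal production.

The series \cite{I,II,III} asks how $\beta$ affects the dynamics, and supports the expectation that large $\beta$ prevents aggregation. The persistence and stabilization theorems of \cite{II} concern solutions already known to be global and bounded. For \eqref{E:main}, \cite[Theorems 1.2 and 1.3]{I} prove boundedness for every $\chi_0$ in each of the cases
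\begin{equation}\label{E:known}
\sigma=1,\ \alpha>m;\qquad \sigma=1,\ \beta\ge\tfrac12,\ \alpha>2m-1;\qquad m<1,\ \beta\ge1.
\end{equation}
They also treat some borderline cases under smallness conditions on $\chi_0$. Whether any of these conditions is necessary is left open.

Blow-up in the presence of a logistic source has been studied for constant sensitivity. Damping with $\alpha>m$ prevents it \cite{TW,GST}. The first examples of blow-up are due to Winkler \cite{W11,W18}, and \cite{TY,BFL} allow nonlinear mobility, for ranges of $\alpha$ that stop short of $m$. For $m=1$ and the signal equation of J\"ager and Luckhaus \cite{JL}, Fuest \cite{Fu} reached $1+\alpha<\min\{2,N/2\}$, which is optimal when $N\ge4$. Liu, Wang and Zhou \cite{LWZ} obtained blow-up in $\mathbb R^3$ under weak quadratic damping. For signal-dependent sensitivity, Nagai and Senba \cite{NS} proved radial blow-up in minimal models with $m=1$. Boundedness results include \cite{FWY} and, for nonlinear diffusion, \cite{Le}. We know of no earlier blow-up result for \eqref{E:main} with $\beta>0$ and either $\sigma=1$ or $m\ne1$.

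The difficulty for $\beta>0$ is that concentration works against itself. It raises $v$, which lowers $\chi(v)$, so a lower bound on concentration does not imply further collapse. Radial monotonicity of $u$, on which \cite{Fu} relies, is also not available. We construct solutions that stay below an essentially critical level of concentration until they blow up. Together with a new boundedness estimate, this identifies the critical exponent.

\smallskip
\noindent\textbf{Organization of the paper.} Section~\ref{S:results} contains the statements and some remarks. Sections~\ref{S:bounded}, \ref{S:blow} and \ref{S:zero} treat boundedness, blow-up and loss of positivity. Appendix~\ref{S:app} collects standard facts about solutions.

\section{Statements of the main results and remarks}\label{S:results}

\subsection{Definitions and notation}

We write $\Norm{\cdot}_p$ for the norm of $L^p(\Omega)$ and $B_R$ for the ball of radius $R$ about the origin. Initial data $u_0$ are continuous and positive on $\overline\Omega$.

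\begin{definition}
A \emph{solution} on $[0,T)$ is a nonnegative $u\in C([0,T)\times\overline\Omega)$, with $\nabla u\in L^2((0,T')\times\Omega)$ for all $T'<T$, which together with $v=(1-\Delta)^{-1}u$ satisfies \eqref{E:main} weakly. It \emph{blows up at time $T<\infty$} if $\limsup_{t\nearrow T}\Norm{u(t)}_\infty=\infty$.
\end{definition}

For $m\ge1$ this is the unique positive classical solution of \cite[Proposition 1.1]{I}. For $m<1$ it is that solution as long as it stays positive. Every solution extends to a maximal one, which is either global or blows up (Appendix~\ref{S:app}).

The \emph{critical exponent} is
\begin{equation}\label{E:rho}
\rho=\rho(m,\beta)\coloneqq
\begin{dcases}
m,&m\ge1,\\
\frac{m-\beta}{1-\beta},&\beta<m<1,\\
0,&m<1,\ \beta\ge m.
\end{dcases}
\end{equation}

\subsection{Statements of the main results}

\begin{theorem}[Boundedness]\label{T:bounded}
Assume that $\rho<2/N$, or that $\sigma=1$ and $\alpha>\rho$. Then every maximal solution of \eqref{E:main} is global and bounded.
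\end{theorem}

The main result is the converse.

\begin{theorem}[Finite-time blow-up]\label{T:blow}
Let $\Omega=B_R$ with any $R>0$, and let $\chi_0>0$ be arbitrary. Assume one of the following.
\begin{itemize}
\item[(i)] $\sigma=1$ and $0<\alpha<\min\{\rho,\frac{N\rho}2-1\}$, with $\beta<1$ if $m=1$.
\item[(ii)] $\sigma=0$ and $m>\max\{1,\frac2N\}$.
\end{itemize}
Let $0<\varepsilon<1$ and $1\le p<N\rho/2$. Then there are a smooth radial $u_0\ge1$ with $\Norm{u_0-1}_p<\varepsilon$ and a solution starting from $u_0$ that blows up at a time $T<\varepsilon$. For $t<T$ it satisfies
\[
u(t,x)\le C|x|^{-2/\rho-\varepsilon}.
\]
If $m>1$, then moreover $u(t,x)\le C|x|^{-2/m}$ and $\Norm{v(t)-1}_\infty\le\varepsilon$ for all $t<T$.
\end{theorem}

Since $N\rho/2-1\ge\rho$ exactly when $N\ge2+2/\rho$, the two theorems give the following.

\begin{corollary}[The threshold]\label{C:sharp}
Consider the logistic model, with $\beta<1$ if $m=1$.
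\begin{itemize}
\item[(1)] If $\rho<2/N$, all solutions are bounded for every $\alpha>0$.
\item[(2)] If $\rho>0$ and $N\ge2+2/\rho$, all solutions are bounded when $\alpha>\rho$, and blow-up occurs in every ball when $\alpha<\rho$.
\end{itemize}
For given $m$ and $\beta$, these cases cover all dimensions except at most two.
\end{corollary}

The last theorem explains why we do not require positivity when $m<1$.

\begin{theorem}[Loss of positivity]\label{T:zero}
Let $\Omega=B_R$ and $0<m<1$. In either model, and for all values of the other parameters, there are a smooth positive $u_0$ and $T<\infty$ such that the solution is bounded and positive on $[0,T)$ and $\min_{\overline\Omega}u(T,\cdot)=0$.
\end{theorem}

\subsection{Remarks on the main results, their implications, and techniques}

\begin{remark}[The critical exponent]
\begin{itemize}
\item[(1)] A cluster of height $h$ and radius $r$ produces a signal of order $1+hr^2$, and so contracts at a rate of order $h^m(1+hr^2)^{-\beta}$. This balances diffusion when $r^{-2}=h^\rho$. Damping acts at the rate $h^\alpha$. For $m>1$ one has $hr^2\ll1$ at the balance, which is why $\beta$ drops out.
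\item[(2)] Since $\rho(m,0)=m$ and $\rho(m,\frac12)=(2m-1)_+$ for $m<1$, Theorem~\ref{T:bounded} contains \eqref{E:known}. It improves on \eqref{E:known} whenever $m<1$ and $\rho(m,\beta)$ lies below the applicable one of these two values. For $m=1$ and $\beta=0$, condition (i) of Theorem~\ref{T:blow} is the range found in \cite{Fu}.
\end{itemize}
\end{remark}

\begin{remark}[Consequences for stabilization and persistence]
\begin{itemize}
\item[(1)] Let $1\le\alpha<m$ and $N\ge4$. For small $\chi_0$, or for large $\beta$, every global bounded positive solution of the logistic model converges to $1$ by \cite[Theorem 2.3(ii)]{II}. For the same parameters, Theorem~\ref{T:blow} gives blow-up from data $L^p$-close to $1$. Hence the boundedness hypothesis in that theorem cannot be removed.
\item[(2)] For $N\ge2$, the global existence statement in \cite[Theorem 2.4(ii)]{II} for the minimal model with $m=1$ has no counterpart for any $m>1$.
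\item[(3)] Theorem~\ref{T:zero} shows that both alternatives in the continuation criterion of \cite[Proposition 1.1]{I} must be allowed for when $m<1$. This is the range excluded from the persistence theorem \cite[Theorem 2.1]{II}.
\end{itemize}
\end{remark}

\begin{remark}[Methods]
Theorem~\ref{T:blow} rests on two facts about a quantity $\Lambda(t)$ that measures concentration at all scales.
\begin{itemize}
\item[(a)] A small cluster that stays regular, with $\Lambda$ below a large level $L$, disappears within a short time $t_1$.
\item[(b)] When $\Lambda$ first reaches $L$, it is strictly increasing.
\end{itemize}
Along a path of initial data, the first solution that fails to stay below $L$ can therefore neither touch $L$ nor survive until $t_1$. For $m\le1$, it is the logistic damping itself that gives (a).

Several ingredients are classical. The mass function comes from \cite{JL}, localized moments and Morrey-type concentration were used for blow-up in \cite{BKZ,BZ}, and the shooting step is a form of Wa\.zewski's principle \cite{Wa}. The phase-plane barrier in Lemma~\ref{L:point} is a form of intersection comparison \cite{Ga}. Testing the signal equation with negative powers of $v$ and the gradient estimate \eqref{E:Z} follow \cite{FWY} and \cite[Proposition 2.2]{I}. The barrier in Section~\ref{S:zero} is the usual one for dead cores \cite{BS}.
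\end{remark}

\begin{remark}[What is not proved]
In the two dimensions with $2/\rho\le N<2+2/\rho$, the range $N\rho/2-1\le\alpha<\rho$ remains open. There the core of a cluster may consume the incoming mass, and our proof of (b) fails. We also do not treat $\alpha=\rho$, nonlinear signal production, blow-up for $m=1\le\beta$, or blow-up in the minimal model with $m\le1$. For $m<1$ we do not claim that the blowing-up solution stays positive.
\end{remark}

\section{Boundedness and proof of Theorem \ref{T:bounded}}\label{S:bounded}

Put
\[
W\coloneqq\frac u{1+v}+\frac{|\nabla v|^2}{(1+v)^2},\qquad Z\coloneqq(1+v)W.
\]

\begin{lemma}
For $w\in H^1(\Omega)$ and $2\le q<\infty$,
\begin{align}
\int_\Omega w^2W&\le4\int_\Omega|\nabla w|^2+2\int_\Omega w^2,\label{E:hardy}\\
\Norm Z_q&\le C_q\Norm u_q.\label{E:Z}
\end{align}
\end{lemma}

\begin{proof}
We have $-\Delta\ln(1+v)=W-\frac v{1+v}$. Testing with $w^2$ gives
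\[
\int w^2W\le\int w^2+2\int\frac{w\nabla w\cdot\nabla v}{1+v}\le\int w^2+\frac12\int w^2W+2\int|\nabla w|^2,
\]
which is \eqref{E:hardy}. Next, let $g=|\nabla v|^2/(1+v)$. Since $\partial_nv=0$,
\[
\int g^q=\frac1{q-1}\int(1+v)^{1-q}\,\nabla\cdot\big(|\nabla v|^{2q-2}\nabla v\big)\le C\int g^{q-1}|D^2v|.
\]
H\"older's inequality and elliptic regularity give $\Norm g_q\le C\Norm u_q$, and $Z=u+g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bounded}]
Let $\eta=0$ if $m\ge1$, and $\eta=\min\{\beta,m\}$ if $m<1$. Then $\eta<1$, $\eta\le\beta$ and $(1-\eta)(\rho-1)=m-1$. The signal equation gives
\[
-\nabla\cdot(\chi(v)\nabla v)=\chi(v)\Big(u-v+\beta\frac{|\nabla v|^2}{1+v}\Big)\le CZ(1+v)^{-\eta}=CW^\eta Z^{1-\eta}.
\]
Fix $p\ge3$. Test the first equation with $pu^{p-1}$ and integrate the chemotactic term by parts once more:
\[
\frac d{dt}\int u^p+\frac{4(p-1)}p\int|\nabla u^{p/2}|^2\le C\int(u^pW)^\eta\,(u^{p+\rho-1}Z)^{1-\eta}+p\sigma\int(u^p-u^{p+\alpha}).
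\]
Apply Young's inequality to the first integral on the right. Then use \eqref{E:hardy} with $w=u^{p/2}$, and H\"older's inequality together with \eqref{E:Z} for $q=p+\rho$. This yields
\begin{equation}\label{E:Lp}
\frac d{dt}\int u^p+\int u^p+\int|\nabla u^{p/2}|^2\le C\int u^{p+\rho}+C-p\sigma\int u^{p+\alpha}.
\end{equation}
If $\sigma=1$ and $\alpha>\rho$, the right side is bounded above.

Suppose instead that $\rho<2/N$. The mass $\Norm u_1$ is bounded in both models, so the Gagliardo--Nirenberg inequality gives
\[
\int u^{p+\rho}\le C\Big(1+\int|\nabla u^{p/2}|^2\Big)^{\frac{p-1+\rho}{p-1+2/N}}.
\]
The exponent is less than $1$, so this term is absorbed in \eqref{E:Lp}.

In both cases $\Norm{u(t)}_p$ is bounded for every finite $p$. Hence $u^m\chi(v)\nabla v$ is bounded in $L^{2N}$. Since $u-u^{1+\alpha}\le1$, Duhamel's formula on $[(t-1)_+,t]$ and \eqref{E:semi} bound $\Norm{u(t)}_\infty$. The continuation criterion finishes the proof.
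\end{proof}

\section{Finite-time blow-up and proof of Theorem \ref{T:blow}}\label{S:blow}

Throughout this section the hypotheses of Theorem~\ref{T:blow} hold. They imply $\rho>2/N$. If $m\le1$, they also imply $\sigma=1$, $\beta<1$ and $N\ge3$.

\smallskip\noindent\emph{Regularization.} Put $S(u)=u^m$ if $m\ge1$, and $S(u)=u(u+1/j)^{m-1}$ with $j\in\mathbb N$ if $m<1$. Until the last step we work with $S(u)$ in place of $u^m$, so that solutions are positive and classical on a maximal interval $[0,T_{\max})$. Always $S(u)\le u^m$, and $S(u)\ge u(1+u)^{m-1}$ if $m\le1$.

For radial solutions let $M(r,t)=\int_0^ru\,s^{N-1}ds$ and $V(r,t)=\int_0^rv\,s^{N-1}ds$. Then $-r^{N-1}v_r=M-V$, $V(R,t)=M(R,t)$, and
\begin{equation}\label{E:M}
M_t=r^{N-1}u_r+S(u)\chi(v)(M-V)+\sigma M-\sigma\int_0^ru^{1+\alpha}s^{N-1}ds.
\end{equation}

\noindent\emph{Exponents.} If $m>1$, put $a=b=2/m$. If $m\le1$, take $a>2/\rho\ge2$ and put
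\begin{equation}\label{E:kappa}
\kappa=am-2-\beta(a-2)=(1-\beta)(a\rho-2)>0,\qquad b=a+\kappa.
\end{equation}
In the second case choose $a$ so close to $2/\rho$ that $\kappa<\frac12$ and that the following inequalities hold:
\begin{equation}\label{E:ab}
ap<N,\qquad b<\frac2\rho+\varepsilon,\qquad b(1+\alpha)<\min\{N,a+2\}\quad\text{if }\sigma=1.
\end{equation}
This is possible by hypothesis (i). The inequalities \eqref{E:ab} also hold when $m>1$.

\smallskip\noindent\emph{Concentration and initial data.} Let $\psi(s)=(1-s^2)^3$ and
\[
H(r,t)=r^{a-N}\int_0^r\psi(s/r)\,u(s,t)\,s^{N-1}ds,\qquad\Lambda(t)=\max_{0<r\le R}H(r,t).
\]
The maximum is attained because $H\le r^a\Norm u_\infty$, and $\Lambda$ depends continuously on $u\in C(\overline\Omega)$.

Fix a smooth $\phi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $L\ge1$ and small $r_0>0$ we use the data
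\begin{equation}\label{E:data}
u_0=1+\vartheta r_0^{-a}\phi(r/r_0),\qquad0\le\vartheta\le C_1L,\qquad C_1=\frac{2^{N+1}N}{\psi(1/2)}.
\end{equation}
For $\vartheta=C_1L$ we have $H(r_0,0)\ge2L$. Put $\mu_0=2C_1Lr_0^{N-a}$. Then $\mu_0>\int_0^R(u_0-1)s^{N-1}ds$, and we assume $\mu_0\le1$.

Constants $C,c$ are independent of $L,r_0,\vartheta,j$. Constants $C_L,c_L$, and the meaning of ``small $r_0$'', may depend on $L$ but not on $\vartheta$ or $j$.

Call a time $t<T_{\max}$ with $t\le1$ \emph{admissible} if $\Lambda\le L$ on $[0,t]$. We have $\psi(\frac12)M(r)\le(2r)^{N-a}H(2r)$ for $r\le R/2$, and $M(R,t)\le e(1+R^N)$. So at admissible times
\begin{equation}\label{E:morrey}
M(r,t)\le C_0Lr^{N-a}\qquad(0<r\le R),
\end{equation}
with $C_0$ independent of $L$.

\subsection{Relaxation of small clusters}

\begin{lemma}\label{L:relax}
There are $\delta\in(0,a)$ and $B>0$, independent of $L$, with the following property. For small $r_0$ there is $t_1=t_1(r_0,L)$, tending to $0$ as $r_0\to0$, such that
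\[
M(r,t)\le\mu_0+Br^{N-\delta}\ \text{ for admissible }t\le t_1,\qquad M(r,t_1)\le Br^{N-\delta}\ \text{ if $t_1$ is admissible}.
\]
\end{lemma}

\begin{proof}
Take $0<\delta<\min\{1,a,2/m\}$, to be decreased below. Put $n=N-\delta$, $B_0=e(1+R^N)R^{-n}$ and $B=2B_0$. We compare $M$ with
\[
\overline M=\mu(t)+B_0e^{Kt}r^n,\qquad\dot\mu=-c_2\mu^\theta,\quad\mu(0)=\mu_0.
\]
The constants $K,c_2>0$ and $\theta\in(0,1)$ are fixed below, independently of $r_0$. Let $t_1$ be the time at which $\mu$ vanishes. For small $r_0$ we have $t_1\le1$ and $e^{Kt_1}\le2$.

While $t<t_1$, the inequality $M<\overline M$ holds at $t=0$, at $r=0$ and at $r=R$. Suppose there is a first contact at an admissible time $t<t_1$ and a radius $0<r<R$. There $M_r=\overline M_r$ and $M_{rr}\le\overline M_{rr}$, so that
\[
u=nB_0e^{Kt}r^{-\delta},\qquad r^{N-1}u_r\le-n\delta B_0r^{n-2}.
\]
Jensen's inequality gives $\int_0^ru^{1+\alpha}s^{N-1}ds\ge\mu^{1+\alpha}r^{-N\alpha}$. Since $M_t\ge\overline M_t$ at the contact, \eqref{E:M} yields
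\[
\dot\mu\le-n\delta B_0r^{n-2}+Cr^{-m\delta}(\mu+r^n)-KB_0r^n-\sigma\mu^{1+\alpha}r^{-N\alpha},
\]
with $C$ independent of $K$. As $m\delta<2$, we can fix $K$ with $Cr^{n-m\delta}\le\frac12n\delta B_0r^{n-2}+KB_0r^n$ on $(0,R]$. Then
\begin{equation}\label{E:mu}
\dot\mu\le-r^{-m\delta}(cQ-C\mu),\qquad Q\coloneqq r^{N-2+(m-1)\delta}+\sigma\mu^{1+\alpha}r^{m\delta-N\alpha}.
\end{equation}
We claim that $Q\ge c_L\mu^\theta$ for a suitable $\theta\in(0,1)$.

\smallskip\noindent\textbf{Case 1 ($m>1$).} Here $a<2$. For small $\delta$ there is $\theta\in(0,1)$ with $N-2+(m-1)\delta\le\theta(N-a)$. By \eqref{E:morrey}, $\mu\le M\le C_0Lr^{N-a}$. So the first term of $Q$ is at least $c_L\mu^\theta$.

\smallskip\noindent\textbf{Case 2 ($m\le1$).} Here $\sigma=1$ and $N\ge3$. Put
\[
\lambda=\frac{N-2+(m-1)\delta}{N-2-\delta+N\alpha},\qquad\theta=(1+\alpha)\lambda.
\]
At $\delta=0$ we have $\theta=1-\frac{2\alpha}{N-2+N\alpha}$, so $\lambda,\theta\in(0,1)$ for small $\delta$. Apply $x+y\ge x^{1-\lambda}y^\lambda$ to the two terms of $Q$. The powers of $r$ cancel, and $Q\ge\mu^\theta$.

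\smallskip
For small $\mu_0$, the claim and \eqref{E:mu} give $\dot\mu\le-2c_2\mu^\theta$, with a constant $c_2>0$ depending on $L$ but not on $r_0$. This fixes $c_2$ and contradicts the equation for $\mu$. Hence $M<\overline M$ for admissible $t<t_1$, and the statement at $t_1$ follows by continuity.
\end{proof}

From now on assume $L\ge2BR^{a-\delta}$. Since $H\le r^{a-N}M$, for admissible $t\le t_1$ the lemma gives
\begin{equation}\label{E:small}
H(r,t)=L\ \Longrightarrow\ r^{N-a}\le4C_1r_0^{N-a}\ \text{ and }\ t<t_1.
\end{equation}

\subsection{A pointwise bound}

\begin{lemma}\label{L:point}
For small $r_0$ and admissible $t\le t_1$ we have $u(r,t)\le C_Lr^{-b}$. If $m>1$, we also have $\Norm{v(t)-1}_\infty\le\varepsilon$.
\end{lemma}

\begin{proof}
\textbf{Case 1 ($m>1$).} Put $d=N-a$, $\xi=\ln r$, $\chi_*=\chi(1)$ and
\[
X=r^{-d}M,\qquad Y=r^au,\qquad\text{so that}\quad X_\xi=Y-dX.
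\]
By \eqref{E:morrey}, $0\le X\le\bar L\coloneqq C_0L$. Since $am=2$, equation \eqref{E:M} becomes
\begin{equation}\label{E:XY}
r^2X_t=F+E,\qquad r^2Y_t=(F+E)_\xi+(d-2)(F+E),
\end{equation}
where
\begin{align*}
F&=Y_\xi-aY+\chi_*XY^m,\\
E&=Y^m\big[(\chi(v)-\chi_*)X-\chi(v)r^{-d}V\big]+\sigma r^2X-\sigma r^{2-d}\int_0^ru^{1+\alpha}s^{N-1}ds.
\end{align*}

\emph{The barrier.} Put $U_0=2d\bar L+C_1L+2R^a+1$ and $\omega=2\chi_*\bar LU_0^{m-1}+1$. Define $U=U(X)$ by
\begin{equation}\label{E:U}
U'=\omega+\frac{aU-\chi_*XU^m}{P},\qquad P\coloneqq U-dX,\qquad U(0)=U_0.
\end{equation}
While $U\ge U_0$ and $X\le\bar L$, we have $P\ge U/2$. Hence $U'\le\omega+2a$, and $U'>0$ whenever $U=U_0$. So $U$ is smooth on $[0,\bar L]$, with $U\ge U_0$ and $P\ge\frac12$.

We claim that $Y<U(X)$ at admissible times $t\le t_1$. This holds at $t=0$ and at $r=0$. Suppose there is a first contact. Up to the time of contact, $u\le C_Lr^{-a}$.

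\emph{Location of the contact.} Let $r_1,\eta\in(0,1)$ be small. On $\{r\ge r_1/2\}$, the functions $u$ and $|v_r|\le r^{1-N}M(R,t)$ are bounded independently of $r_0$. Since $t_1\to0$, Lemma~\ref{L:local} gives $|u-1|\le\eta$ on $\{r\ge r_1\}$ when $r_0$ is small. There $Y\le2R^a<U_0$, so the contact has $r<r_1$.

Fix $q$ with $\max\{1,N/2\}<q<N/a$. Elliptic regularity gives
\begin{equation}\label{E:v1}
\Norm{v-1}_\infty\le C\Norm{u-1}_q\le C_L\big(r_1^{N/q-a}+\eta\big).
\end{equation}

\emph{The computation at the contact.} There $Y=U$, $X_\xi=P$, $Y_\xi=U'P$ and $(Y-U(X))_{\xi\xi}\le0$. Write
\[
F=(Y-U(X))_\xi+\Phi(X,Y),\qquad\Phi(X,Y)=U'(X)(Y-dX)-aY+\chi_*XY^m.
\]
By \eqref{E:U}, $\Phi(X,U(X))=\omega P(X)$. Hence $F=\omega P$ and $F_\xi\le\omega P'P$ at the contact. As $P'=U'-d$, \eqref{E:XY} gives
\begin{align}
0\le r^2(Y-U(X))_t&\le\omega P'P+(d-2-U')\,\omega P+C_L(|E|+|E_\xi|)\notag\\
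&=-2\omega P+C_L(|E|+|E_\xi|).\label{E:contact}
\end{align}

At the contact, $X,Y,X_\xi,Y_\xi$ are bounded by $C_L$. We also have
\[
r^{-d}V+|(r^{-d}V)_\xi|\le C_Lr^a,\qquad|v_\xi|\le C_Lr^{2-a}.
\]
If $\sigma=1$, the last term of $E$ and its $\xi$-derivative are at most $C_Lr^{2-a\alpha}$, because $a(1+\alpha)<N$. Therefore
\[
|E|+|E_\xi|\le C_L\big(\Norm{v-1}_\infty+r_1^a+r_1^{2-a}+\sigma r_1^{2-a\alpha}\big).
\]
All exponents that occur are positive by \eqref{E:ab}. Choose $r_1$ and $\eta$ small, and then $r_0$ small. In view of \eqref{E:v1} and $2\omega P\ge1$, this contradicts \eqref{E:contact}.

So $Y<U(X)$, which gives $u\le C_Lr^{-a}$. The estimate \eqref{E:v1} now holds at all admissible $t\le t_1$, and gives $\Norm{v-1}_\infty\le\varepsilon$.

\medskip\noindent\textbf{Case 2 ($m\le1$).} Let $A(t)=\sup\{r^bu(r,t'):0<r\le R,\ t'\le t\}$. This is continuous in $t$, and $A(0)\le R^b+C_1L$. By Lemma~\ref{L:radial} and \eqref{E:morrey},
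\begin{equation}\label{E:vrad}
1+v\le C_Lr^{2-a},\qquad|v_r|\le Cv/r,\qquad V\le Cr^Nv.
\end{equation}
From \eqref{E:kappa} we get the identity
\begin{equation}\label{E:id}
mb+(a-2)(1-\beta)=b+m\kappa.
\end{equation}
Hence the flux $G=S(u)\chi(v)\nabla v$ satisfies $|G|\le C_LA^mr^{-b-1-m\kappa}$.

Let $r\le r_1\coloneqq\min\{1,R/4\}$. Choose a radial cutoff $\zeta$ supported in $\{r/2<|x|<2r\}$, equal to $1$ on $\{|x|=r\}$, with $r|\nabla\zeta|+r^2|\Delta\zeta|\le C$. Put $h=\eta r^{1+\kappa}$ with $\eta\in(0,1)$. Apply Duhamel's formula in $\mathbb R^N$ to \eqref{E:cut} with $k=0$, over the interval $[(t-h^2)_+,t]$.

The heat kernel at time $h^2$ has integral at most $C/h$ over any sphere. So for $t\ge h^2$ the initial term is at most
\[
Ch^{-1}r^{1-N}M(2r,t-h^2)\le C_L\eta^{-1}r^{-b}.
\]
For $t<h^2$ it is at most $\sup\zeta u_0\le C_Lr^{-a}$. Since $h\le r\le1$ and the reaction term is at most $u$, the source terms contribute at most
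\[
C_Lh\big(Ar^{-b-1}+A^mr^{-b-1-m\kappa}\big)\le C_L\eta(1+A)r^{-b}.
\]
Fixing $\eta$ small, we obtain
\[
r^bu(r,t)\le C_L'+\tfrac14A(t)\qquad\text{for }r\le r_1.
\]

Put $A_*=2C_L'+2R^b+C_1L$, and suppose $A(t)\le2A_*$. Then $r^bu\le A_*$ for $r\le r_1$. For small $r_0$, Lemma~\ref{L:local} gives $u\le2$ for $r\ge r_1$. Hence $A(t)\le A_*$. By continuity, $A\le A_*$ at all admissible times $t\le t_1$.
\end{proof}

\subsection{The level $L$ can only be crossed upwards}

\begin{lemma}\label{L:cross}
Let $L$ be sufficiently large and $r_0$ small. If $t\le t_1$ is admissible and $H(r,t)=L$, then $H_t(r,t)>0$.
\end{lemma}

\begin{proof}
By \eqref{E:small}, $r\le Cr_0$, so $r$ is as small as we wish. Put $\psi_r(s)=\psi(s/r)$. Testing the equation with $\psi_r$ gives $H_t=J_1+J_2-J_3+J_4$, also at $t=0$, where
\begin{align*}
J_1&=r^{a-N}\int_0^ru\,\Delta\psi_r\,s^{N-1}ds,&J_2&=r^{a-N}\int_0^rS(u)\chi(v)M|\psi_r'|\,ds,\\
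J_3&=r^{a-N}\int_0^rS(u)\chi(v)V|\psi_r'|\,ds,&J_4&=\sigma r^{a-N}\int_0^r(u-u^{1+\alpha})\psi_r\,s^{N-1}ds.
\end{align*}

\noindent\textbf{Step 1 (the adverse terms).} By \eqref{E:morrey}, $J_1\ge-CLr^{-2}$. By Lemma~\ref{L:point} and \eqref{E:ab},
\[
J_4\ge-\sigma C_Lr^{a-b(1+\alpha)}=o(r^{-2}).
\]
For $J_3$ use $|\psi_r'|\le Cs/r^2$. If $m>1$, then $v\le2$, so $S(u)\chi(v)V\le C_Ls^{N-2}$ and $J_3\le C_Lr^{a-2}$. If $m\le1$, then \eqref{E:vrad} and \eqref{E:id} give $S(u)\chi(v)V\le C_Ls^{N-b-m\kappa}$, so $J_3\le C_Lr^{-(1+m)\kappa}$. In both cases, for small $r_0$,
\begin{equation}\label{E:adverse}
H_t\ge J_2-(CL+1)r^{-2}.
\end{equation}

\noindent\textbf{Step 2 (mass in an annulus).} Fix $\epsilon_0\in(0,\frac12)$ with $C_0\epsilon_0^{N-a}\le\frac14$ and $C_0\psi(1-\epsilon_0)\le\frac14$. By \eqref{E:morrey}, each of the intervals $(0,\epsilon_0r)$ and $((1-\epsilon_0)r,r)$ contributes at most $L/4$ to $H(r,t)=L$. Hence $M$ increases by at least $\frac12Lr^{N-a}$ on $[\epsilon_0r,(1-\epsilon_0)r]$.

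Let $I$ be the outer subinterval that carries half of this increase. Then
\[
M\ge\tfrac14Lr^{N-a}\ \text{ and }\ |\psi_r'|\ge c/r\ \text{ on }I,\qquad\frac1r\int_Iu\,ds\ge\tfrac14Lr^{-a}.
\]
It follows that
\[
J_2\ge cL\,\min_I\chi(v)\cdot\frac1r\int_IS(u)\,ds.
\]

\noindent\textbf{Step 3 (the chemotactic term).} Let $m>1$. Then $\chi(v)\ge\chi(2)$, and H\"older's inequality gives $J_2\ge cL^{m+1}r^{-2}$, with $c$ independent of $L$. For large $L$ this exceeds the negative term in \eqref{E:adverse}.

Let $m\le1$. On $I$, \eqref{E:vrad} gives $\chi(v)\ge c_Lr^{\beta(a-2)}$, and Lemma~\ref{L:point} gives $S(u)\ge c_Lr^{b(1-m)}u$. By \eqref{E:kappa},
\[
J_2\ge c_Lr^{\beta(a-2)+b(1-m)-a}=c_Lr^{-2-m\kappa}.
\]
For small $r_0$ this again exceeds the negative term in \eqref{E:adverse}.
\end{proof}

\subsection{Proof of Theorem \ref{T:blow}}

\begin{proof}[Proof of Theorem \ref{T:blow}]
Fix $L>R^a$ as in Lemma~\ref{L:cross}. Then fix $r_0$ so small that the three lemmas apply, that $t_1<\varepsilon$, and that all data \eqref{E:data} satisfy $\Norm{u_0-1}_p\le C_Lr_0^{N/p-a}<\varepsilon$.

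\smallskip\noindent\textbf{Step 1 (shooting).} Let
\[
\mathcal O=\Big\{\vartheta\in[0,C_1L]:\ T_{\max}>t_1\ \text{ and }\ \max_{[0,t_1]}\Lambda<L\Big\}.
\]
This set is relatively open by continuous dependence. It contains $0$, for which $u\equiv1$, and it does not contain $C_1L$. Let $\vartheta^*>0$ be the smallest parameter outside $\mathcal O$, and let $u$ be its solution.

Since $\vartheta^*$ is a limit of points of $\mathcal O$, we have $\Lambda\le L$ on $[0,t_1]\cap[0,T_{\max})$. So all these times are admissible.

Suppose $T_{\max}>t_1$. As $\vartheta^*\notin\mathcal O$, we have $H(r,t)=L$ for some $r$ and some $t\le t_1$. By \eqref{E:small}, $t<t_1$. By Lemma~\ref{L:cross}, $H(r,\cdot)>L$ immediately after $t$. This contradicts $\Lambda\le L$.

Hence $T_{\max}\le t_1$, and $u$ blows up. The asserted bounds come from Lemma~\ref{L:point}. This proves the theorem for $m\ge1$.

\smallskip\noindent\textbf{Step 2 (removing the regularization).} Let $m<1$. For each $j$, Step 1 gives a solution $u_j$ with datum in the compact family \eqref{E:data}. It blows up no later than $t_1$ and satisfies $u_j\le C_Lr^{-b}$.

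For large integers $k$, let $\tau_j(k)$ be the first time at which $\Norm{u_j}_\infty=k$. On $[0,\tau_j(k)]$ the functions $u_j$ are equicontinuous, and $\nabla u_j$ is bounded in $L^2$, uniformly in $j$ (Appendix~\ref{S:app}). In particular $\tau_j(k+1)-\tau_j(k)\ge c(k)>0$.

Along a diagonal subsequence, $\tau_j(k)\to\tau(k)$ for every $k$, and $u_j\to u$ locally uniformly on $[0,T)\times\overline\Omega$, where $T=\lim_k\tau(k)\le t_1$. The regularized mobilities converge to $u^m$ uniformly on bounded sets. So $u$ is a solution of \eqref{E:main}, with datum in \eqref{E:data} and $u\le C_Lr^{-b}$. Finally $\Norm{u(\tau(k))}_\infty=k$, so $u$ blows up at time $T$.
\end{proof}

\section{Loss of positivity and proof of Theorem \ref{T:zero}}\label{S:zero}

\begin{proof}[Proof of Theorem \ref{T:zero}]
Take $u_0=\epsilon+\varphi$ with $0<\epsilon<1$. Here $\varphi\not\equiv0$ is smooth and radial, $0\le\varphi\le1$, and $\varphi=0$ on $B_{R/2}$. We consider the solution only while it is positive.

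There are $t_0,c_0>0$, independent of $\epsilon$, such that for $t\le t_0$
\[
u\le3,\qquad c_0\le v\le3,\qquad|v_r|\le Cr,\qquad u\le\epsilon+Ct^{1/4}\ \text{ on }B_{R/4}.
\]
The first bound comes from the local theory. The lower bound for $v$ holds because the mass stays bounded below and the Green function of $1-\Delta$ has a positive lower bound. The last bound is Lemma~\ref{L:local}.

For small $\epsilon$ and $t$ we thus have $u\le c_0/2\le v/2$ on $B_{R/4}$, and hence $v_r\ge0$ there. On a fixed small ball $B_{r_1}$,
\[
\nabla\cdot(\chi(v)\nabla v)=\chi(v)(v-u)+\chi'(v)v_r^2\ge2c_1>0.
\]
Also $u\le c_1u^m$ there when $\epsilon$ and $t$ are small. Therefore
\begin{equation}\label{E:abs}
u_t-\Delta u\le-c_1u^m\qquad\text{at points of $B_{r_1}$ where $u_r\ge0$.}
\end{equation}

Let $q=1/(1-m)$ and $\bar u=[k(r^2+t_*-t)]^q$. Then $\bar u_r\ge0$ and
\[
\bar u_t-\Delta\bar u\ge-qk(2N+4q)\bar u^m.
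\]
Fix $k$ with $qk(2N+4q)<c_1$. Choose $t_*$ small, and then $\epsilon<(kt_*)^q$ small, so that \eqref{E:abs} holds and $u<(kr_1^2)^q$ on $\partial B_{r_1}$ for $t\le t_*$.

By \eqref{E:abs}, $u$ cannot touch $\bar u$ from below for a first time in $B_{r_1}$. Hence $u<\bar u$ there. Since $\bar u$ vanishes at the origin at time $t_*$, the bounded solution $u$ reaches zero at some time $T\le t_*$.
\end{proof}

\appendix
\section{Basic properties of solutions}\label{S:app}

The Neumann heat semigroup satisfies
\begin{equation}\label{E:semi}
\Norm{e^{t\Delta}\nabla\cdot F}_\infty\le Ct^{-3/4}\Norm F_{2N},\qquad0<t\le1;
\end{equation}
see \cite[Lemma 1.3]{W10} and \cite[Lemma 2.1]{Cao}. Also $\Norm{\nabla v}_\infty\le C\Norm u_\infty$.

For $m\ge1$, \cite[Proposition 1.1]{I} gives a unique maximal positive classical solution, which blows up if $T_{\max}<\infty$. The contraction argument behind it gives continuous dependence in $C(\overline\Omega)$ on compact subintervals of $[0,T_{\max})$, and lower semicontinuity of $T_{\max}$. The same argument applies to the mobility $u(u+1/j)^{m-1}$, which is smooth on $[0,\infty)$ and vanishes at $0$. Radial data give radial solutions.

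For $m<1$ these mobilities are at most $u^m$. Duhamel's formula and the energy inequality therefore give the following, uniformly in $j$:
\begin{itemize}
\item a lower bound on the time needed for $\Norm u_\infty$ to increase by $1$;
\item an $L^2$ bound on $\nabla u$;
\item a modulus of continuity for $u$.
\end{itemize}
These depend only on a bound for $u$ and on the modulus of continuity of $u_0$. Letting $j\to\infty$, with data $u_0+1/j$, gives a local solution for every continuous $u_0\ge0$. It follows that a solution that is bounded on a finite interval can be continued.

\begin{lemma}\label{L:local}
Let $\zeta$ be smooth and constant near $\partial\Omega$, and let $u_0$ equal a constant $k$ on $\operatorname{supp}\zeta$. Suppose $u+|\nabla v|\le A$ on $[0,t]\times\operatorname{supp}\zeta$, where $t\le1$. Then $\Norm{\zeta(u(t)-k)}_\infty\le C(A,\zeta)t^{1/4}$. This holds for the original and for the regularized mobilities, uniformly in $j$.
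\end{lemma}

\begin{proof}
Let $G$ be the chemotactic flux and $w=\zeta(u-k)$. Then
\begin{equation}\label{E:cut}
w_t-\Delta w=-\nabla\cdot\big(2(u-k)\nabla\zeta+\zeta G\big)+(u-k)\Delta\zeta+G\cdot\nabla\zeta+\sigma\zeta(u-u^{1+\alpha}).
\end{equation}
The field under the divergence and the remaining terms are bounded, and $w(0)=0$. Apply Duhamel's formula and \eqref{E:semi}.
\end{proof}

\begin{lemma}\label{L:radial}
Let $N\ge3$ and $\Omega=B_R$, and let $u\ge0$ be radial. Then $V\le Cr^Nv$ and $|v_r|\le Cv/r$. If $M\le Kr^{N-a}$ with $2<a<N$, then $v\le CKr^{2-a}$.
\end{lemma}

\begin{proof}
The radial Green function is $\phi_1(\min\{r,s\})\,\phi_2(\max\{r,s\})$. Here $\phi_1$ is the solution of $\Delta\phi=\phi$ that is regular at $0$, and $\phi_2$ is the one with $\phi_2'(R)=0$. They are comparable to $1$ and $r^{2-N}$, respectively. Hence $v(r)$ is comparable to
\[
\int_0^R\max\{r,s\}^{2-N}dM(s)=R^{2-N}M(R)+(N-2)\int_r^Rs^{1-N}M(s)\,ds.
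\]
The right side gives the last assertion. The left side gives $M(r)\le Cr^{N-2}v(r)$, and $v(s)\le C(r/s)^{N-2}v(r)$ for $s\le r$. Thus $V\le Cr^Nv$ and $|v_r|\le r^{1-N}(M+V)\le Cv/r$.
\end{proof}

\end{document}
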